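\documentclass[10pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\e}{\mathrm{e}}

\begin{document}

\title{Exact rotating multipole solitons in nonlocal media\\ with a thermal response}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that dipole and multipole azimuthons exist as exact solutions in a homogeneous, unbounded nonlocal medium whose response contains a thermal (logarithmic) part. This part may be arbitrarily weak, and may be added to the Gaussian or to the Bessel response. For almost every mass, and for every mass in a purely thermal medium, the azimuthons emerge from the non-rotating multipole solitons. Their rotation frequencies form a set of density one at zero. Their deformation and angular momentum are given by the linearized problem. No stability or nondegeneracy assumption is made.
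\end{abstract}

\section{Introduction}

A light beam propagates without spreading when the index change that it induces compensates diffraction. If this index change is nonlocal, collapse is arrested \cite{Bang} and beams with several lobes become robust. Such multipoles have been observed in thermal media \cite{Rotschild}. Azimuthons \cite{Desyatnikov} are multi-lobed beams whose intensity pattern turns rigidly during propagation. In nonlocal media they have been found by variational approximations and numerical relaxation \cite{Lopez,Buccoliero}, and rotating dipoles have been seen in liquid crystals \cite{Izdebskaya}.

Skupin, Grech and Kr\'olikowski \cite{SGK} related azimuthons to the linearization about non-rotating solitons. Near a dipole $D$ they obtained the profile $D+i\Omega d$, where $\Omega$ is the rotation frequency and $d$ solves a linear equation. Near a vortex they obtained the profile from an internal mode. They confirmed both predictions numerically for Gaussian and Bessel responses, and higher-order families were treated in \cite{Maucher}. They also found that some structures constructed in this way slowly decay. Linearization alone therefore does not decide whether an exact solution exists.

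The difficulty lies in the high harmonics. In the rotating frame, the harmonic $\e^{in\phi}$ has the propagation constant $\lambda-n\Omega$, which is negative for large $n$ however small $\Omega>0$ is. For a decaying response these harmonics belong to the continuum. A logarithmic response traps all of them, but the resonant frequencies then become dense. In neither case can one minimize the Hamiltonian in the rotating frame or apply the implicit function theorem directly.

For the logarithmic kernel, vortices and non-radial standing waves are known to exist \cite{Stubbe,CW,CJ}. Rotating minimizers have been obtained in an external trap \cite{Zhang}. Without a trap, rigidly rotating dipoles were computed by Harrison, Moroz and Tod \cite{HMT}. We know of no published proof that they exist.

In this work we give such a proof, for multipoles of every order and for a class of responses. We also establish the first-order deformation predicted in \cite{SGK}. The separation into a finite-dimensional problem and a small-divisor problem follows the scheme of Craig and Wayne \cite{CraigWayne}. The idea of replacing nondegeneracy by a variational principle and a bounded-variation estimate is taken from the work of Berti and Bolle on wave equations \cite{BertiBolle}.

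In Sec.~\ref{rot} we introduce the model and state the result. Section~\ref{multi} collects the properties of non-rotating multipoles. In Sec.~\ref{lin} we show that harmful resonances are rare, and in Sec.~\ref{nonlin} we solve the equations for the high harmonics. The azimuthons are constructed in Sec.~\ref{azim}.

\section{Rotating Solutions}\label{rot}

The beam obeys
\begin{equation}\label{NLS}
i\partial_z\psi+\Delta_\perp\psi+\theta\psi=0,\qquad \theta=R*|\psi|^2,\qquad R(r)=R_1(r)-\gamma\ln r,
\end{equation}
with $\gamma>0$. The logarithm is the response of heat conduction, $-\Delta_\perp\theta=2\pi\gamma|\psi|^2$. We assume that $R_1\in L^3(\mathbb R^2)$ is a positive semidefinite convolution kernel. We also assume that its angular components
\[
k_m(r,r')=\int_0^{2\pi}R_1(|r\e^{i\phi}-r'|)\cos m\phi\,d\phi
\]
satisfy, for even $m$,
\begin{equation}\label{kernel}
|k_m(r,r')|\le C\,\frac{1+r^{-1/2}}{1+|m|}\Big(\frac{1+r'}{1+r}\Big)^{p_m},\qquad
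p_{\pm2}=2,\quad p_m=3\ \text{otherwise}.
\end{equation}

Besides $R_1=0$, both models of \cite{SGK} qualify. Let $r_<$ and $r_>$ be the smaller and the larger of $r,r'$.
\begin{itemize}
\item For the Gaussian $R_1=\e^{-r^2/2}/2\pi$ we have $k_m=\e^{-(r^2+r'^2)/2}I_m(rr')$. This is at most $\e^{-(r-r')^2/2}/(2|m|+1)$, because $I_m(x)$ decreases with $|m|$ and $\sum_mI_m(x)=\e^x$.
\item For the Bessel response $R_1=K_0(r)/2\pi$ we have $k_m=I_m(r_<)K_m(r_>)$. For $m\ne0$ this is at most $(r_</r_>)^{|m|}/2|m|$ by the maximum principle. For $m=0$ it is at most $C(1+r^{-1/2})\e^{-|r-r'|}$.
\end{itemize}

An azimuthon is a solution $\psi=U(r,\phi-\Omega z)\e^{i\lambda z}$ with $\Omega\ne0$ and non-radial intensity. Its profile satisfies
\begin{equation}\label{profile}
(-\Delta_\perp-\theta+\lambda+i\Omega\partial_\phi)U=0,\qquad\theta=R*|U|^2 .
\end{equation}
We write $\langle U,V\rangle=\mathrm{Re}\iint U^*V\,d^2\vec r$, with norm $\|\cdot\|_2$, and $\mathcal D(f)=\langle f,R*f\rangle$. The mass, angular momentum and Hamiltonian are
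\[
M=\|U\|_2^2,\qquad L_z=\langle U,-i\partial_\phi U\rangle,\qquad H=\|\nabla U\|_2^2-\tfrac12\mathcal D(|U|^2).
\]
Fix an integer $\ell\ge1$. Let $\mathcal X$ be the class of profiles
\[
U=\sum_{n\in\ell(2\mathbb Z+1)}U_n(r)\e^{in\phi},\qquad U_n\ \text{real},
\]
with $U\in H^1$ and $\iint\ln(1+r)|U|^2<\infty$. A \emph{multipole soliton} $D$ is a minimizer of $H$ in $\mathcal X$ at given mass. It has $2\ell$ lobes, so $\ell=1$ is the dipole. It satisfies $K_DD=0$, where
\[
K_D=-\Delta_\perp-R*|D|^2+\lambda_D .
\]

\begin{theorem}
For almost every $M>0$, and for every $M>0$ if $R_1=0$, there is a set $\mathcal G$ of frequencies with
\[
\lim_{\omega\to0}\frac{|\mathcal G\cap[-\omega,\omega]|}{2\omega}=1
\]
and the following properties. For each $\Omega\in\mathcal G$, Eq.~(\ref{profile}) has an exact solution $U\in\mathcal X$ of mass $M$. It has non-radial intensity, finite $H$ and $L_z$, and $\iint r^8|U|^2<\infty$. There are real multipole solitons $D$ of mass $M$, possibly depending on $\Omega$, such that as $\Omega\to0$ in $\mathcal G$,
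\begin{equation}\label{expansion}
\mathrm{Re}\,U=D+o(1),\qquad \mathrm{Im}\,U=\Omega d+o(\Omega)\quad\text{in }H^1,\qquad L_z=\Omega\,(\mathcal I+o(1)).
\end{equation}
Here $d$ is the unique real function with $id\in\mathcal X$ and $-K_Dd=\partial_\phi D$, and $\mathcal I=2\langle d,K_Dd\rangle>0$.
\end{theorem}

The equation for $d$ is the deformation equation of \cite{SGK}. The moment of inertia $\mathcal I$ has the form of the cranking formula \cite{Inglis}.

Rescaling lengths and amplitude turns $\gamma$ and any given mass into $1$, and preserves our assumptions on $R_1$. We therefore set $\gamma=1$ and prove the theorem for almost every $M$ near $1$. Countably many such neighborhoods cover all masses. If $R_1=0$, the map $U\mapsto aU(\sqrt a\,\vec r)$ takes solutions to solutions and multiplies $M$ and $\Omega$ by $a$. One mass then gives all of them. Complex conjugation reverses $\Omega$, so we take $\Omega\ge0$.

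\section{Multipole Solitons}\label{multi}

It is not known whether the multipole soliton is unique or nondegenerate. The following properties will be enough. Let $\mathcal M$ be the set of multipole solitons of unit mass. The second variation of $H$ at $D$ is
\[
Q_D(h)=\langle h,K_Dh\rangle-2\mathcal D(\mathrm{Re}\,D^*h).
\]

\begin{lemma}\label{ground}
(a) Multipole solitons exist. Those with $\frac12\le M\le2$ have bounded $\lambda_D$ and form a compact set in $H^1$ with any polynomial weight.

(b) Up to sign and the symmetry $U\mapsto-iU(r,\phi+\pi/2\ell)$, each $D$ is real and is positive for $|\phi|<\pi/2\ell$. The operator $K_D$ is then positive definite on the real functions $B$ with $iB\in\mathcal X$.

(c) There is an orthogonal projector $\Pi$ of finite rank that is one-to-one on $\mathcal M$ and satisfies
\[
Q_D(h)+\|\Pi h\|_2^2>0\qquad\text{for }D\in\mathcal M,\ 0\ne h\in\mathcal X,\ \langle D,h\rangle=0 .
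\]
Its range consists of exponentially decaying functions with finitely many harmonics.
\end{lemma}

\begin{proof}
(a) As in \cite{Stubbe,CW}, write $R=\tilde R-\ln(1+r)$ with $\tilde R\in L^3$. By the Young and Gagliardo--Nirenberg inequalities, $\tilde R$ contributes at most $C\|\nabla U\|_2^{2/3}$ to $H$. The intensity is even, and $\max|\vec r\pm\vec r\,'|\ge r$. Hence the logarithm contributes at least $\frac M4\iint\ln(1+r)|U|^2$. Minimizing sequences are thus bounded in $\mathcal X$, which is compactly embedded in $L^2\cap L^{12/5}$. Fatou's lemma gives a minimizer, and shows that limits of minimizers are minimizers. The functions $R*|D|^2+M\ln(1+r)$ are uniformly bounded, and so are the $\lambda_D$. Standard estimates for confining potentials \cite{Agmon} give uniform $H^2$ bounds with an exponential weight, and hence compactness.

(b) If $U=D+h$ has the same mass as $D$, then
\begin{equation}\label{identity}
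0\le H[U]-H[D]=\langle h,K_Dh\rangle-\tfrac12\mathcal D(|U|^2-|D|^2),
\end{equation}
and $\langle h,K_Dh\rangle=\langle U,K_DU\rangle$. The form $\mathcal D$ is strictly positive on nonzero functions of zero mean. Hence $K_D\ge0$ on $\mathcal X$, and every zero mode has modulus proportional to $|D|$.

A real zero mode is the lowest Dirichlet eigenfunction in the sector $|\phi|<\pi/2\ell$, so it does not vanish on the ray $\phi=0$. An imaginary zero mode does vanish there. The two kinds therefore cannot coexist. Since $K_D$ is a real operator, $D$ is either real or imaginary, and the stated symmetry exchanges these cases. Positive definiteness follows because the spectrum is discrete.

(c) For $V=D$ or $V=D+D'$ with $D,D'\in\mathcal M$, the kernel $R(|\vec r-\vec r\,'|)\,|V(\vec r)V(\vec r\,')|$ is square integrable. Thus $|\mathcal D(\mathrm{Re}\,V^*h)|\le C\|h\|_2^2$. Let $\Pi$ project onto the eigenfunctions of $-\Delta_\perp+\ln(1+r)$ in $\mathcal X$ below a sufficiently high level. Then $\Pi h=0$ implies $\langle h,K_Dh\rangle\ge3C\|h\|_2^2$.

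By Eq.~(\ref{identity}) with $U=D'$, the equality $\Pi D=\Pi D'$ forces $D=D'$. Also $Q_D(h)>0$ if $\Pi h=0$ and $h\ne0$. Finally, $Q_D(h)\ge0$ whenever $\langle D,h\rangle=0$, by minimality.
\end{proof}

\section{Resonances - Linear Analysis}\label{lin}

We now separate the confining part of the potential. For a profile of mass $M$ we have $\theta=-M\ln r+W$, where
\begin{equation}\label{W}
W=\sum_mW_m\e^{im\phi},\qquad W_m(r)=\int_0^\infty\tilde k_m(r,r')\sum_{a-b=m}U_a(r')U_b(r')\,r'dr' .
\end{equation}
The kernels are $\tilde k_m=k_m+\frac\pi{|m|}(r_</r_>)^{|m|}$ for $m\ne0$, and $\tilde k_0=k_0-2\pi\ln(r_>/r)$. They obey the bound (\ref{kernel}), and only even $m$ occur. We use Eq.~(\ref{W}) as the definition of $W[U]$ for profiles of any mass.

In the variable $t=\ln r$, Eq.~(\ref{profile}) becomes
\begin{equation}\label{channels}
P_nU_n=\mathcal N_n(U),\qquad \|U\|_2^2=M,
\end{equation}
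where $\mathcal N(U)=r^2W[U]U$ and
\[
P_n=-\partial_t^2+n^2+r^2(M\ln r+\lambda-n\Omega).
\]
From now on $\|\cdot\|$ is the norm of $L^2(dt)$. The parameters range over the box
\[
\tfrac12\le M\le2,\qquad|\lambda|\le\lambda_1=1+\sup|\lambda_D|,\qquad0\le\Omega\le\Omega_0 .
\]
A shift of $t$ turns $P_n$ into $n^2+P(E_n)$, with
\[
P(E)=-\partial_t^2+\e^{2t}(t-E),\qquad E_n=(n\Omega-\lambda)/M+\tfrac12\ln M .
\]
The small divisors of the problem are $\delta_n=\mathrm{dist}(0,\mathrm{spec}\,P_n)$.

The spectrum of $P(E)$ consists of $[0,\infty)$ and simple negative eigenvalues $\mu_k(E)$. The $k$th eigenfunction $w$ has $k$ zeros. The potential is at least $-\e^{2E-1}/2$. Let $N$ be a large integer, to be fixed in Sec.~\ref{nonlin}. Then
\begin{equation}\label{closed}
\delta_n\ge n^2/2\quad\text{if }|n|>N\text{ and }E_n\le\ln|n|,\text{ in particular if }n\Omega\le2 .
\end{equation}
The derivative of the potential has zero expectation value in an eigenstate. For normalized $w$ this gives $-\mu_k'=\int\e^{2t}w^2dt=2\int\e^{2t}(E-t)w^2dt$, and so
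\begin{equation}\label{slope}
2|\mu_k|\le-\mu_k'\le\e^{2E}.
\end{equation}
Well above the threshold we need more precise information. Put
\[
f(\tau)=1-\e^{2\tau}(y-\tau),\qquad S(y)=\int_{f<0}\sqrt{-f}\,d\tau .
\]

\begin{lemma}\label{wkb}
There is $Y$ such that, uniformly for $y\ge Y$,
\[
S'\asymp\e^y,\qquad S'-S=O(1),\qquad S''-S'=O(1).
\]
If $\mu_k(E)=-j^2$ with $j$ large and $y=E-\ln j\ge Y$, then
\[
jS(y)=\pi(k+\tfrac12)+O(1/j),\qquad-\mu_k'(E)\ge c\,j\e^E .
\]
\end{lemma}

\begin{proof}
With $\tau=t-\ln j$ the eigenvalue equation is $w''=j^2fw$. There are two turning points $\tau_1<\tau_2$, with $\tau_2=y+o(1)$. In terms of the distance $x=\tau-\tau_i$ from each of them,
\begin{equation}\label{forms}
f=1-\e^{2x}\Big(1-\frac x{y-\tau_1}\Big),\qquad
f=\e^{2\tau_2}\big[x\e^{2x}+\e^{-2\tau_2}(1-\e^{2x})\big].
\end{equation}
Apart from the large factor $\e^{2\tau_2}$, these are compact families of smooth functions with a simple zero in $|x|\le1$. Away from these two neighborhoods the following holds.
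\begin{itemize}
\item For $\tau<\tau_1-1$ we have $f\asymp1$, and $f',f''$ decay exponentially.
\item For $\tau>\tau_1+1$ we have $|f|\asymp\e^{2\tau}|y-\tau|\ge c\,\e^{\tau-\tau_1}$ and $|f'|+|f''|+|\partial_yf|\le C|f|$.
\end{itemize}

Integration by parts gives
\[
S'=\tfrac12\int\e^{2\tau}(-f)^{-1/2}d\tau=S+\int(-f)^{-1/2}d\tau .
\]
Split these integrals with smooth cutoffs centered at $\tau_1$ and $\tau_2$. The forms (\ref{forms}) and the bounds above show that the first integral is of order $\e^y$. They also show that the last integral and its $y$-derivative are bounded. This proves the claims about $S$.

We use Olver's turning point theorem \cite[Ch.~11, Theorem 3.1]{Olver}. On an interval containing one simple zero $\tau_i$, define $\zeta$ by $\frac23|\zeta|^{3/2}=|\int_{\tau_i}^\tau|f|^{1/2}|$, with the sign of $f$. The recessive solution is then $(\zeta/f)^{1/4}\mathrm{Ai}(j^{2/3}\zeta)$. The errors in the solution and its derivative, relative to the Airy envelopes, are $O(V/j)$, where
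\[
V=\int\Big||f|^{-1/4}\big(|f|^{-1/4}\big)''-\tfrac5{16}|f|^{1/2}|\zeta|^{-3}\Big|\,d\tau .
\]
By Eq.~(\ref{forms}) and the bounds above, $V$ is bounded uniformly in $y$ on each side of $\tau_1+1$. Matching the two recessive solutions there gives the quantization rule.

The same approximations give, with a suitable normalization, $|w|\le C|f|^{-1/4}$ with exponential decay outside $[\tau_1,\tau_2]$. On $[\tau_2-2,\tau_2-1]$ they give $w=|f|^{-1/4}[\cos(\cdots)+O(1/j)]$ with a rapidly varying phase. Hence $\int w^2\le C$ and $\int\e^{2\tau}w^2\ge c\,\e^y$. The slope is $j^2$ times the ratio of the second integral to the first.
\end{proof}

The inequality $\delta_n\le b$ thus holds for a fraction of order $b/n$ of the frequencies. For fixed $b$ the sum over $n$ diverges. This matters for the dipole, whose quadrupole potential $r^2W_{\pm2}$ does not decay and couples the harmonics $n$ and $n\pm2$ with strength of order one. We must therefore tolerate isolated resonances and show that neighboring harmonics are rarely resonant together. Set $\beta=1/40$.

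\begin{lemma}\label{measure}
Let $\Lambda:[\omega,2\omega]\to[-\lambda_1,\lambda_1]$ have Lipschitz constant at most $1/\omega$. Evaluate the divisors at $(M,\Lambda(\Omega),\Omega)$. Consider the set of $\Omega$ for which, for some $n>N$,
\begin{equation}\label{bad}
\delta_n\le2n^{-\beta},\qquad\text{or}\qquad\delta_n\le2N\ \text{ and }\ \min(\delta_{n-2},\delta_{n+2})\le2n^{2\beta}.
\end{equation}
As $\omega\to0$, this set has measure $O(\omega/|\ln\omega|)$.
\end{lemma}

\begin{proof}
Other values of $M$ only rescale $\Omega$ and rescale and shift $\Lambda$, so let $M=1$. By Eq.~(\ref{closed}), either alternative requires $E_n>\ln n$, and hence $n\ge c|\ln\omega|/\omega$. Consequently $dE_n/d\Omega=n(1+o(1))$, and the range of $E_n$ is covered by $O(n\omega)$ unit intervals.

\emph{Near the threshold.} Let $E_n\le\ln n+Y+1$. By Sturm comparison, only $O(n)$ eigenvalue branches come near $-n^2$. By Eq.~(\ref{slope}), each stays within $2N$ of it on an $E$-interval of length $O(n^{-2})$. This removes a set of frequencies of measure $O(n^{-2})$. The sum over $n$ is $O(\omega/|\ln\omega|)$.

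\emph{Single resonances.} From now on $E_n\ge\ln n+Y+1$. Put $\Psi_n=nS(E_n-\ln n)$ and $\eta=n^{2\beta-1}$. The $j$-derivative of $jS(E-\ln j)$ is $S-S'=O(1)$. Lemma~\ref{wkb} therefore gives
\begin{equation}\label{phase}
\delta_n\le3n^{2\beta}\quad\Longrightarrow\quad\Psi_n=\pi(k+\tfrac12)+O(\eta),
\end{equation}
where $k$ labels the resonant branch. The same holds for $n\pm2$. A unit $E$-interval thus meets $O(\e^E)$ resonant branches. Each of them gives $\delta_n\le b$ on a length $O(b/n\e^E)$, for $b\le2N$. So the first alternative in (\ref{bad}) has measure $O(\omega n^{-1-\beta})$. The sum over $n$ is $O(\omega^{1+\beta})$.

\emph{Double resonances.} First discard the frequencies that violate
\begin{equation}\label{dioph}
\mathrm{dist}(p\,\e^{\pm2\Omega},\mathbb Z)\ge\omega^{3/2}p^{-2}\qquad\text{for all integers }p\ge1 .
\end{equation}
Their measure is at most $C\sum_p(1+p\omega)\omega^{3/2}p^{-3}=O(\omega^{3/2})$. Fix $n'=n\pm2$. Call $k$ \emph{double} if, at some remaining frequency, the $k$th branch gives $\delta_n\le2N$ while $\delta_{n'}\le2n^{2\beta}$.

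Put $y=E_n-\ln n$ and $y'=E_{n'}-\ln n'$. Since $S''/S'=1+O(\e^{-y})$,
\begin{equation}\label{ratio}
\frac{d\Psi_{n'}}{d\Psi_n}=\frac{n'S'(y')}{nS'(y)}\,\frac{n'-\Lambda'}{n-\Lambda'}
=\e^{\pm2\Omega}\big[1+O(\Omega\e^{-y})+O(1/n)\big].
\end{equation}
Suppose that $k$ and $k+p$ are both double, with $n^{1/20}\le p\le n^{1/10}$. By Eq.~(\ref{phase}), $\mathrm{dist}(p\varrho,\mathbb Z)=O(\eta)$, where $\varrho$ is an average of the ratio (\ref{ratio}) between the two frequencies. These frequencies differ by $O(p/n^2)$. There are two cases.
\begin{itemize}
\item If $n\le\omega^{-3}$, then $|\varrho-1|\asymp\omega$, provided $Y$ was chosen large, because $n\omega\to\infty$. Hence $c\,n\omega\,\eta\le p|\varrho-1|\le C\omega^{7/10}$. The distance of $p\varrho$ from $\mathbb Z$ is therefore much larger than $\eta$.
\item If $n>\omega^{-3}$, then $y\ge n^{2/3}/2$ and $\varrho=\e^{\pm2\Omega}+O(1/n)$. By Eq.~(\ref{dioph}) the distance is at least $n^{-7/10}-Cn^{-9/10}$. This again far exceeds $\eta=n^{-19/20}$.
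\end{itemize}
Both cases are contradictory. Among any $n^{1/10}$ consecutive indices, at most $n^{1/20}+1$ are therefore double. Since $\e^E\ge n$, a unit $E$-interval meets $O(\e^En^{-1/20})$ double branches. The second alternative in (\ref{bad}) thus has measure $O(\omega n^{-21/20})$. The sum over $n$ is $O(\omega^{21/20})$.
\end{proof}

\section{Resonances - Nonlinear Analysis}\label{nonlin}

We now express the harmonics $|n|>N$ in terms of the others. To do so for all parameter values, we switch off each harmonic near its harmful resonances. The constants are chosen in the following order: $N$ is large, $\sigma=1/N$, $\epsilon=\sigma/100$, and $\Omega_0\le\epsilon/100$ is small in terms of $\epsilon$. Up to the end of the proof of Lemma~\ref{tri}, constants denoted by $C$ do not depend on these choices.

Call $n$ \emph{critical} if $|n|>N$ and $\delta_n\le|n|^{2\beta}$. For $n>N$, let $Z_n$ be the closed set of parameters at which
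\[
\delta_n\le n^{-\beta},\qquad\text{or}\qquad\delta_n\le N\ \text{and one of }n\pm2\text{ is critical}.
\]
Choose a smooth function $0\le\chi_n\le1$ that vanishes near $Z_n$ and equals $1$ at distance at least $\e^{-\epsilon n}$ from $Z_n$. Its $k$th derivatives can be taken to be $O(\e^{k\epsilon n})$. Put $\chi_n=1$ if $Z_n$ is empty or $n<-N$. By Eq.~(\ref{closed}),
\begin{equation}\label{far}
n\text{ is critical or }\chi_n\ne1\quad\Longrightarrow\quad n\Omega\ge1 .
\end{equation}

Let $g_n=n^{3\beta/2}$ for critical $n$, and $g_n=1$ otherwise. By Eq.~(\ref{far}), $g_n\le\min(n,\e^{\epsilon n/2})$ for $n>0$. With $n_+=\max(n,0)$, define
\[
|f|_n=\|f\|+\e^{-\epsilon n_+}\|r^5f\|,\qquad\|U\|_s=\sum_n\e^{s|n|}g_n^{-1}|U_n|_n\quad(\sigma/2\le s\le\sigma).
\]
The factor $\e^{-\epsilon n_+}$ allows for the exponentially large radius at which high harmonics are turned back. The factor $g_n$ allows a critical harmonic to be larger than its neighbors.

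\begin{lemma}\label{green}
If $|n|>N$ and $\delta_n\ge|n|^{-\beta}$, then $G_n=P_n^{-1}$ satisfies
\begin{gather}
|G_nf|_n\le C\delta_n^{-1}|f|_n,\qquad\big|G_n(1+r)^{-1}f\big|_n\le C|n|^{\beta-1/2}|f|_n,\label{G1}\\
\big|r^2(1+|\ln r|)G_nf\big|_n+\|\partial_tG_nf\|\le C_\epsilon\e^{3\epsilon|n|/2}|f|_n .\label{G2}
\end{gather}
\end{lemma}

\begin{proof}
Let $v=G_nf$, so that $\|v\|\le\|f\|/\delta_n$. For a weight $\varphi(t)$ we have
\[
\int\varphi v\,P_n(\varphi v)\,dt=\int\varphi^2fv\,dt+\|\varphi'v\|^2 .
\]
Unbounded weights are justified by truncation. The last term of $P_n$ is negative only for $t\le2n_+\Omega_0+C$. The choice $\varphi=r^5$ therefore gives
\[
\|r^5v\|\le Cn^{-2}\|r^5f\|+C\e^{12n_+\Omega_0}\|v\| .
\]
Since $\delta_n\le n^2$, the first bound in (\ref{G1}) follows.

Next take $\varphi=1$ for $r\le|n|^{1/2}$ and $\varphi=0$ for $r\ge2|n|^{1/2}$, with $|\varphi'|\le2$. On the support of $\varphi$ the full potential in $P_n$ exceeds $n^2/2$. Hence $\|\varphi v\|\le C(n^{-2}\|f\|+|n|^{-1}\|v\|)$. It follows that $(1+r)^{-1}G_n$, and also its adjoint, has norm at most $C|n|^{\beta-1/2}$ on $L^2(dt)$. With the estimate for $\|r^5v\|$ this gives the second bound in (\ref{G1}).

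Finally, $\varphi=r^6\sqrt{\ln(2+r)}$ gives $\|r^7\ln(2+r)v\|\le C\|r^5f\|+C_\epsilon\e^{\epsilon|n|}\|v\|$, and $\varphi=1$ controls $\partial_tv$. These two estimates prove Eq.~(\ref{G2}).
\end{proof}

We regard $\mathcal N(U,U',U'')=r^2W[U,U']U''$ as a trilinear map, and put $\mathcal T=(\chi_nG_n\mathcal N_n)_{|n|>N}$.

\begin{lemma}\label{tri}
For $\sigma/2\le s\le\sigma$,
\[
\|\mathcal T(U,U',U'')\|_s\le CN^{-\beta/2}\|U\|_s\|U'\|_s\|U''\|_s .
\]
At $\Omega=0$ the same holds with $s=\epsilon=0$.
\end{lemma}

\begin{proof}
By Eq.~(\ref{kernel}), $r^2|W_m|\le w_m$ for $m=\pm2$ and $r^2|W_m|\le w_m/(1+r)$ otherwise. Here we may take
\[
w_m=\frac C{1+|m|}\sum_{a-b=m}\e^{\epsilon\min(a_+,b_+)}|U_a|_a|U'_b|_b ,
\]
by placing the weight $1+r^5$ on the factor with the smaller index. We claim that
\begin{equation}\label{wsum}
\sum_m\e^{s|m|}w_m\le C\|U\|_s\|U'\|_s .
\end{equation}
By symmetry, let $a\ge b$. If $b<0$, then $\min(a_+,b_+)=0$, $g_b=1$ and $g_a\le1+m$. If $b>0$, then $m=a+b-2b$, and the resulting factor $\e^{-2sb}$ absorbs $\e^{\epsilon b}g_ag_b/(1+m)$. Indeed $g_b\le\e^{\epsilon b}$, while $g_a\le\e^{\epsilon b}$ if $a\le2b$ and $g_a\le2m$ otherwise. This proves Eq.~(\ref{wsum}).

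Now consider the contribution of $W_mU''_b$ to the harmonic $a=m+b$, where $\chi_a\ne0$. Put $\kappa=\max(b_+-a_+,0)$. Then $|U''_b|_a\le\e^{\epsilon\kappa}|U''_b|_b$ and $|a|\le|m|+|b|-2\kappa$. By Eqs.~(\ref{G1}) and (\ref{wsum}), it remains to bound the following two quantities by $CN^{-\beta/2}$:
\[
\frac{g_b}{g_a}\,\e^{-s\kappa}|a|^{\beta-1/2}\quad(m\ne\pm2),\qquad\frac{g_b}{g_a\delta_a}\quad(m=\pm2).
\]
We have $g_b\e^{-s\kappa}\le(2|a|)^{3\beta/2}$, because $b>2|a|$ implies $\kappa\ge b/2$. The first quantity is thus at most $C|a|^{5\beta/2-1/2}$. For the second there are three cases.
\begin{itemize}
\item If $a$ is not critical, then $\delta_a>|a|^{2\beta}$, and the quantity is at most $C|a|^{-\beta/2}$.
\item If $a$ is critical and $b$ is not, then $g_a\delta_a\ge a^{\beta/2}$ and $g_b=1$.
\item If both are critical, then $\delta_a>N$ by the definition of $Z_a$, and the quantity is at most $2/N$.
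\end{itemize}
At $\Omega=0$ no harmonic is critical, and the argument needs no exponential factors.
\end{proof}

Write $U=u+v$, where $u$ contains the harmonics $|n|\le N$. By Lemma~\ref{ground}(a), the sums $\sum_n(\|D_n\|+\|r^5D_n\|)$ converge uniformly over all multipole solitons with $\frac12\le M\le2$. Let $A-1$ be a bound for them. We allow all $u$ with $\sum(\|u_n\|+\|r^5u_n\|)<A$, so that $\|u\|_\sigma\le\e A$. Fix $N$ so large that:
\begin{itemize}
\item $v\mapsto\mathcal T(u+v)$ maps the unit ball of each norm $\|\cdot\|_s$ into itself, with Lipschitz constant at most $\frac12$;
\item the harmonics $|n|>N$ of every soliton contribute less than $1$ to the sum above;
\item the range of $\Pi$ contains only harmonics $|n|\le N$.
\end{itemize}
We obtain a unique $v=v(u,M,\lambda,\Omega)$ with $\|v\|_\sigma\le1$ and
\begin{equation}\label{tail}
P_nv_n=\chi_n\mathcal N_n(u+v),\qquad v_n=0\ \text{ if }\chi_n=0\qquad(|n|>N).
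\end{equation}
At $\Omega=0$ all $\chi_n$ equal $1$. Uniqueness in the norm with $s=\epsilon=0$ then shows that this formula reproduces the high harmonics of every multipole soliton.

\begin{lemma}\label{smooth}
The map $v$ is twice continuously differentiable, with bounded derivatives, in the parameter-independent norm
\[
\|U\|_*=\sum_n\e^{\sigma|n|/2}\big(\|(1+r^5)U_n\|+\|\partial_tU_n\|\big).
\]
\end{lemma}

\begin{proof}
Start the iteration at $v=0$. Each iterate has finitely many harmonics and is smooth in all arguments. The derivatives of $P_n$ are $r^2\ln r$, $r^2$ and $-nr^2$. By Eq.~(\ref{G2}), the $i$th derivatives of $\chi_nG_n$ have norm $O(\e^{(2i+1)\epsilon|n|})$ with respect to $|\cdot|_n$. By the proof of Lemma~\ref{tri}, $\sum_n\e^{(s-\epsilon)|n|}|\mathcal N_n|_n$ is bounded by the product of the norms $\|\cdot\|_s$ of the three arguments.

Fix a parameter value, and estimate $k$th derivatives there in $\|\cdot\|_{s_k}$, where $s_k=\sigma-4k\epsilon$ and $k\le3$. The terms containing the $k$th derivative of the previous iterate carry a total factor at most $\frac12$. All other terms are bounded by induction on $k$, since $s_k\le s_{k-i}-(2i+2)\epsilon$ for $i\ge1$. The derivatives up to third order are therefore bounded, uniformly in the parameters and in the iteration step.

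We have $s_3=0.88\sigma$, which leaves room to absorb $g_n$, $\e^{\epsilon n_+}$ and the loss in the estimate (\ref{G2}) for $\partial_t$. The bounds thus hold in $\|\cdot\|_*$ as well. Uniform convergence of the iterates and interpolation give convergence in $C^2$.
\end{proof}

\section{Multipoles and Azimuthons}\label{azim}

It remains to solve for the low harmonics and to remove the cutoffs. Since the solitons may be degenerate, we introduce an auxiliary vector $\xi$ in the range of $\Pi$. With $U=u+v(u,M,\lambda,\Omega)$, we solve
\begin{equation}\label{low}
P_nu_n-\mathcal N_n(U)+r^2(\Pi U-\xi)_n=0\quad(|n|\le N),\qquad\|U\|_2^2=M
\end{equation}
for $(u,\lambda)$. Here $u_n$ lies in the domain of $P_n$ in $L^2((1+r^{10})dt)$, which does not depend on the parameters. Every $D\in\mathcal M$ solves this system at $(\xi,M,\Omega)=(\Pi D,1,0)$.

The linearization at such a solution is invertible. Each $P_n$ is a Fredholm operator of index zero, because its potential tends to $n^2>0$ as $t\to-\infty$ and to infinity as $t\to\infty$. The other terms are relatively compact. Indeed, the domain of $P_n$ is compactly embedded away from $r=0$, and by Eq.~(\ref{kernel}) these terms are small on functions supported near $r=0$. An element of the kernel gives a variation $h$ of $U$ and a variation $\lambda'$ of $\lambda$ with
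\[
K_Dh-2(R*\mathrm{Re}\,D^*h)D+\Pi h+\lambda'D=0,\qquad\langle D,h\rangle=0 .
\]
Multiplying by $h$ and using Lemma~\ref{ground}(c), we get $h=0$, and then $\lambda'=0$.

The implicit function theorem therefore applies at each $D\in\mathcal M$. The local solutions fit together, because $\mathcal M$ is compact and $\Pi$ is one-to-one on it. We obtain $C^2$ functions $U$ and $\lambda$ of $(\xi,M,\Omega)$. They are defined for $\xi$ in a compact neighborhood $\mathcal V$ of $\Pi\mathcal M$ and for $(M,\Omega)$ near $(1,0)$, and we may assume $|\lambda|\le\lambda_1-\frac12$. Set
\[
\Phi(\xi,M,\Omega)=H[U]-\Omega L_z[U]+\|\Pi U-\xi\|_2^2,\qquad F(M,\Omega)=\min_{\xi\in\mathcal V}\Phi .
\]
The function $\Phi$ is $C^2$ by Lemma~\ref{smooth}. At $(M,\Omega)=(1,0)$ its minimum is the soliton energy, and it is attained only on $\Pi\mathcal M$. For nearby parameters the minimum is therefore attained in the interior of $\mathcal V$.

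Multipole solitons of mass near $1$ are close to $\mathcal M$. By local uniqueness they too are of the form $U(\xi,M,0)$. Hence the minimizers of $\Phi(\cdot,M,0)$ give exactly the multipole solitons of mass $M$.

From Eqs.~(\ref{tail}) and (\ref{low}) we find
\begin{equation}\label{dPhi}
d\Phi=-\lambda\,dM-L_z\,d\Omega-2\langle\Pi U-\xi,d\xi\rangle-4\pi\sum_{n>N}(1-\chi_n)\int\mathcal N_n(U)\,dU_n\,dt .
\end{equation}
Let $\xi$ be a minimizer. Let $n_*$ be the first harmonic of $\mathcal X$ with $\chi_n\ne1$ at the corresponding parameters. If there is none, the sum in Eq.~(\ref{dPhi}) vanishes. Then $\partial_\xi\Phi=0$ gives $\Pi U=\xi$, and $U$ is an exact solution of Eq.~(\ref{channels}). We must show that this happens for most frequencies.

The minimizer, and with it $\lambda$, may jump as $\Omega$ varies. However, $F$ is the minimum of a family of functions that is bounded in $C^2$. It is therefore Lipschitz, and $F-C(M^2+\Omega^2)$ is concave. Its gradient has bounded variation, and so does the restriction of the gradient to almost every line $M=\mathrm{const}$ \cite{EG}. Fix such a mass. Then
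\[
\Lambda(\Omega)=-\partial_MF(M,\Omega)
\]
agrees almost everywhere with a function of bounded variation. Where $F$ is differentiable we have $\partial_MF=\partial_M\Phi$ at the minimizer. Equations (\ref{dPhi}) and (\ref{far}) then give
\begin{equation}\label{lambda}
|\lambda-\Lambda(\Omega)|\le C\e^{-\sigma n_*/2},\qquad n_*\ge1/\Omega ,
\end{equation}
with $\lambda=\Lambda(\Omega)$ if there is no $n_*$.

The variation of $\Lambda$ on $[\omega,2\omega]$ tends to zero with $\omega$. Apply the weak $L^1$ inequality for the maximal function to its derivative. It shows that, outside a set of measure $o(\omega)$, $\Lambda$ agrees on $[\omega,2\omega]$ with a function that has Lipschitz constant $1/\omega$ and values in $[-\lambda_1,\lambda_1]$. Apply Lemma~\ref{measure} to this function. Outside a set of measure $o(\omega)$, condition (\ref{bad}) then fails at $(M,\Lambda(\Omega),\Omega)$ for every $n>N$. Let $\mathcal G$ consist of the remaining frequencies in all small dyadic intervals, together with their negatives. It has density one at zero.

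Take a small $\Omega>0$ in $\mathcal G$, and suppose that $n=n_*$ exists. Then $(M,\lambda,\Omega)$ lies within $\e^{-\epsilon n}$ of $Z_n$. By Eq.~(\ref{lambda}), $(M,\Lambda(\Omega),\Omega)$ lies within $2\e^{-\epsilon n}$ of $Z_n$. By Eq.~(\ref{slope}), the divisors $\delta_n$ and $\delta_{n\pm2}$ change over this distance by at most
\[
Cn\,\e^{(4\Omega_0-\epsilon)n}\ll n^{-\beta}.
\]
Condition (\ref{bad}) therefore holds at $(M,\Lambda(\Omega),\Omega)$, a contradiction. Thus no cutoff is active, and $U$ is an exact solution. The finiteness of $H$, $L_z$ and $\iint r^8|U|^2$ follows from $\|U\|_*<\infty$.

Finally we determine the shape of the solution. As $\Omega\to0$, the minimizers $\xi$ approach the set of minimizers at $\Omega=0$. Hence there are multipole solitons $D$ of mass $M$ with $\|U-D\|_*\to0$ and $\lambda-\lambda_D\to0$. Applying the symmetry of Lemma~\ref{ground}(b) to both $U$ and $D$ if necessary, we make $D$ real. The solitons form a compact set and vanish on $2\ell$ rays, so $|U|^2$ is not radial for small $\Omega$.

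The imaginary part of Eq.~(\ref{profile}) reads
\[
(-\Delta_\perp-\theta+\lambda)\,\mathrm{Im}\,U=-\Omega\,\partial_\phi\mathrm{Re}\,U .
\]
By Eq.~(\ref{kernel}), the operator on the left differs from $K_D$ by a potential bounded by $o(1)(1+r^{-1/2})$. This is small compared with the quadratic form of $K_D$ on the functions in question. That form is positive definite by Lemma~\ref{ground}(b), uniformly in $D$ by compactness. Therefore $\mathrm{Im}\,U/\Omega-d\to0$ in $H^1$, and
\[
L_z=-2\langle\mathrm{Im}\,U,\partial_\phi\mathrm{Re}\,U\rangle=2\Omega\langle d,K_Dd\rangle+o(\Omega).
\]
This is Eq.~(\ref{expansion}), and the proof of the theorem is complete. \qed

\section{Conclusion}

We have shown that multipole solitons of every order can be set into exact rigid rotation when the nonlocal response has a thermal part of any strength. This holds for almost every mass and for most small frequencies. The deformation is the one that \cite{SGK} predicted for the dipole. In terms of the amplitude ratio $\alpha=\|\mathrm{Im}\,U\|_2/\|\mathrm{Re}\,U\|_2$, Eq.~(\ref{expansion}) gives
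\[
|\Omega|=\alpha\,\frac{\|D\|_2}{\|d\|_2}\,(1+o(1)),
\]
and the pattern turns in the sense of its angular momentum. In a purely thermal medium the result holds at every mass, and the frequency of an azimuthon of given shape is exactly proportional to its mass. In that case the theorem proves the existence of rotating dipoles of the kind computed in \cite{HMT}.

The theorem does not cover $\gamma=0$, where the high harmonics are not trapped. It also says nothing about the vortex end of the family, about stability, or about existence at the excluded frequencies. The admissible range of $\Omega$ is not estimated numerically.

\end{document}
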